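\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The Schwarz list for SU(2) conformal blocks at large level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which quantum SU(2) representations of mapping class groups have finite image, for all surfaces and all boundary colours, at all but finitely many levels. In genus zero this tells when the solutions of the Knizhnik--Zamolodchikov equation are algebraic. The list consists of the classical cases of Schwarz and Lauricella, the closed torus, and six families of dimension at most four. The main step applies the product formula to a column of $6j$-symbols.
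\end{abstract}

\section{Introduction}

In 1873 Schwarz listed the hypergeometric equations whose solutions are algebraic \cite{schwarz}. The same problem was later solved for Lauricella's system \cite{sasaki,cw} and for the higher hypergeometric equations \cite{bh}. Conformal blocks give a much larger family of local systems, which contains those of Gauss and Lauricella. We describe it in topological terms.

Fix an integer $r\ge 3$ and set $k=r-2$. A \emph{coloured surface} is a compact connected oriented surface $\Sigma$ whose boundary components carry colours in $\{0,\dots,k\}$. For a primitive $4r$-th root of unity $A$, the construction of \cite{bhmv} gives a vector space $V(\Sigma)$ and a projective representation on it of the mapping class group of $\Sigma$ relative to the boundary. This is the monodromy of the SU(2) conformal blocks of level $k$, up to Galois conjugation \cite{au}. We call $\Sigma$ \emph{finite} if the image is finite. This does not depend on $A$. In genus zero it means that the conformal blocks are algebraic functions. The Schwarz problem asks for the list of finite coloured surfaces.

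Jones solved it for braids whose strands have colour 1 \cite{jones}, and Stanev and Todorov for four equal colours \cite{st}. Funar \cite{funar} and Masbaum \cite{masbaum} treated closed surfaces, and Korinman \cite{korinman} treated some tori with one or two punctures. Density theorems for the SO(3) theory are proved in \cite{lw,dgs}. For a given colouring of a sphere, one can decide finiteness from the Hodge numbers computed in \cite{bfm}. The difficulty is to deal with all colourings at once, especially when $r$ has many small prime factors.

A \emph{flip} replaces the colours $a,b$ of two boundary components by $k-a,k-b$. We say that two coloured surfaces are \emph{equivalent} if they are related by flips, by permutations of the colours and by capping off components of colour 0. We prove the following.

\begin{thm*}
Let $r\ge 10^6$, and set $h=k/2$ and $s=(r+2)/4$. A coloured surface with $\dim V(\Sigma)\ge2$ is finite if and only if it is equivalent to one of the following.
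\begin{enumerate}
\item A four-holed sphere with $\dim V(\Sigma)=2$ whose Gauss equation is in Schwarz's list.
\item For $r=6t$, a sphere with colours $(t,t,t,t,4t-2)$ or $(t,t,t,t,t,5t-2)$.
\item For $r\equiv2 \pmod 4$, a sphere with colours $(2,h,h,h)$, $(s,s,s,k-s)$ or $(1,1,h,h,h)$.
\item The closed torus; for $r$ odd, a torus with colour $(k-1)$; for $r$ even, a torus with colours $(k-2)$ or $(1,k-1)$.
\end{enumerate}
\end{thm*}

The condition in the first case is made explicit in Section \ref{two}. We do not settle the levels $r<10^6$. Some restriction is needed, as the list is longer for $r=4,6,10$ already \cite{jones}. At every level, the proof shows that a finite four-holed sphere has dimension less than $5300$. The article is divided as follows.

\begin{itemize}
\item[-] We start with the one-holed torus, where the signs of the invariant Hermitian form can be read off directly.
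\item[-] We then show that finiteness is equivalent to the definiteness of all Galois conjugates of this form, for the two surfaces that matter. The representations may be reducible, so this uses Hodge theory.
\item[-] The main part concerns the four-holed sphere. The squares of the entries in a column of the recoupling matrix add up to 1. If they are totally positive, they must have large denominators, and we show that the available denominators are too small.
\item[-] The last part reduces all other surfaces to these two.
\end{itemize}

\section{The one-holed torus}

Throughout, $\ell$ is an odd integer prime to $r$, and
$$A=e^{i\pi\ell/2r},\qquad \varphi=\pi\ell/r,\qquad \zeta=A^4,\qquad [m]=\frac{\sin m\varphi}{\sin\varphi}.$$
We have $[r-m]=[m]$, and $[m]\neq0$ for $0<m<r$. Changing $\ell$ amounts to Galois conjugation.

A triple of colours is admissible if it satisfies the triangle inequalities and its sum is even and at most $2k$. The space $V(\Sigma)$ has a non-degenerate invariant Hermitian form. The admissible colourings of a pants decomposition index an orthogonal basis, whose norms are products of local factors \cite[Theorem 4.11]{bhmv}.

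\begin{defn}
A coloured surface is \emph{totally definite} if its Hermitian form is definite for every $\ell$.
\end{defn}

\begin{prop}\label{torus}
Let $\Sigma$ be a torus with one boundary component of colour $2c$, and let $n=r-1-2c$ be the dimension of $V(\Sigma)$. If $c=0$ or $n\le3$, then $\Sigma$ is totally definite. The converse holds for $r\ge10^6$.
\end{prop}

\begin{proof}
The basis vectors have colours $c+j$ with $0\le j<n$. The ratios of consecutive norms are
\begin{equation}\label{ratio}
R_j=\frac{[j][2c+1+j]}{[c+j][c+j+1]}
=\frac{\cos(2c+1)\varphi-\cos(2c+1+2j)\varphi}{\cos\varphi-\cos(2c+1+2j)\varphi},\qquad 1\le j<n.
\end{equation}
If $c=0$ they equal 1. If $n=2$ then $R_1=[c+1]^{-2}$, and if $n=3$ then $R_1=R_2=2\sin^2\varphi$.

Suppose now that $c\ge1$ and $n\ge4$. We look for a negative $R_j$. Its sign is $(-1)^{\sum\lfloor m\ell/r\rfloor}$, where $m$ runs over the four integers $j$, $c+j$, $c+j+1$, $2c+1+j$. Their sum is even, so the sign depends only on $\ell$ modulo $r$.

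If $r$ is odd, take $\ell\equiv2\pmod r$ and $j=n/2-1$. Only the last of the four integers exceeds $r/2$, so $R_j<0$.

If $r$ is even, take $\ell=r/2-t$, where $t=1$ if $4$ divides $r$ and $t=2$ otherwise. Then $\lfloor m\ell/r\rfloor=\lfloor (m-1)/2\rfloor-\eta(m)$, where
$$\eta(m)=\lfloor tm/r\rfloor\ \text{ for $m$ even},\qquad \eta(m)=\lfloor tm/r+1/2\rfloor\ \text{ for $m$ odd}.$$
The four terms $\lfloor (m-1)/2\rfloor$ add up to $2(c+j-1)$. Hence the sign of $R_j$ is $(-1)^{\sum\eta(m)}$. Put $J=r/2-c-1\ge2$, and let $j_0$ and $j_1$ be the even and the odd element of $\{J-1,J\}$.

Let $t=1$. Then $\eta(m)=1$ if $m$ is odd and $m>r/2$, and $\eta(m)=0$ otherwise. For $j=j_0$ only $2c+1+j$ contributes (when $c=1$ one has $j_0=J$). So $R_{j_0}<0$.

Let $t=2$. For $j=j_0$ or $j_1$, the integers $c+j$ and $c+j+1$ together contribute 1. Looking at the two others, we find that $R_{j_1}<0$ if $j_1>r/4$, and that $R_{j_0}<0$ if $2c+1+j_0>3r/4$. If neither holds, then $r/4-2<J<r/4+1$, so $2c+1=r/2+\delta$ with $|\delta|\le2$.

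In this last case we take instead for $\ell$ an odd prime at most $r/20$ which does not divide $r$. One exists because $r\ge10^6$. Then $|\cos(2c+1)\varphi|=|\sin\delta\varphi|<1/2$. The angles $(2c+1+2j)\varphi$ increase by steps of at most $\pi/10$ and cover a length $2(n-2)\varphi>2\pi$. One of them lies in $(\pi/10,\pi/3)$ modulo $2\pi$, and the second expression in \eqref{ratio} is then negative.
\end{proof}

\section{Finite image and definite forms}

For an irreducible representation defined over a ring of cyclotomic integers, it is classical that finiteness can be tested on an invariant Hermitian form. This is the method of \cite{bh,st,korinman}. To do without irreducibility we use three known results.

\begin{itemize}
\item[-] (Beliakova, Chen and L\^e \cite{bcl}.) The SU(2) invariant of a closed 3-manifold containing a coloured link, normalized to be 1 on $S^3$, is an algebraic integer at every root of unity.
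\item[-] (Koberda and Santharoubane \cite{ks}.) If a boundary component has colour 1, then $V(\Sigma)$ is irreducible.
\item[-] (Godfard \cite{godfard}.) For each $A$, the local systems $V(\Sigma)$ extend to root stacks over the Deligne--Mumford compactifications, and carry there polarizable complex variations of Hodge structure. Along the boundary, the gluing isomorphisms respect the Hodge decompositions.
\end{itemize}

\begin{prop}\label{crit}
A totally definite coloured surface is finite. Conversely, a finite four-holed sphere or one-holed torus is totally definite.
\end{prop}

\begin{proof}
Lift the projective image to a linear group $G$, using an extension by finitely many roots of unity. Up to these roots, the traces of the elements of $G$ are invariants of mapping tori. By the first result they lie in a fixed cyclotomic field and have bounded denominators. If $\Sigma$ is totally definite, all their conjugates are bounded, so there are finitely many traces. A group of unitary matrices with finitely many traces is discrete, hence finite.

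For the converse, fix $\ell$. Glue to a boundary component of colour $a$ a pair of pants whose other colours are $1$ and $a\pm1$. The local system of the new surface is irreducible. Its invariant Hermitian form is therefore a polarization, up to sign. Restrict this variation to the boundary stratum corresponding to $\Sigma$. We obtain a variation of Hodge structure on $V(\Sigma)$ in which a vector of Hodge degree $p$ has norm of sign $(-1)^p$, up to a global sign.

The monodromy is finite, so the local system is trivial on a finite cover. By the theorem of the fixed part, the Hodge decomposition is flat. At a boundary point of the moduli curve, $V(\Sigma)$ splits into lines indexed by the colour of the pinched curve, and these lines are Hodge substructures. Hence the basis attached to any essential curve consists of homogeneous vectors.

Let $(e_j)$ and $(e'_j)$ be the bases attached to curves $\alpha$ and $\alpha'$ which meet once in the torus, or twice in the sphere. In the basis $(e'_j)$, the curve operator of $\alpha$ is tridiagonal with non-zero off-diagonal entries. Each of its eigenvectors $e_j$ thus has a non-zero coordinate on $e'_0$. So all the $e_j$ have the same Hodge degree, and their norms have the same sign.
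\end{proof}

\begin{lem}\label{sub}
Equivalence preserves finiteness. If $\Sigma$ is finite, so is any subsurface cut out by curves of a pants decomposition, with the colours induced by an admissible colouring.
\end{lem}

\begin{proof}
Capping off a component of colour 0 does not change the image. The colour $k$ is invertible, and its product with $a$ is $k-a$. Inserting an arc of colour $k$ between two boundary components therefore gives an isomorphism between the spaces before and after the flip. Up to a scalar, it depends only on the homology class of the arc modulo 2. So it is projectively equivariant for a subgroup of finite index. The second statement follows from the gluing formula.
\end{proof}

The isomorphism in this proof sends basis vectors to multiples of basis vectors. The colour $e$ of a curve becomes $k-e$ if the curve meets the arc an odd number of times, and is unchanged otherwise.

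\section{The four-holed sphere}

In this section $\Sigma$ is a four-holed sphere, $n=\dim V(\Sigma)$ and $M=n-1$. There are three ways to split the boundary into two pairs, which we call channels. The admissible colours in a channel are $u-n,u-n+2,\dots,u+n-2$ for some integer $u$, the \emph{centre} of the channel. A flip fixes a centre or replaces it by $r-u$.

\subsection{An extreme column of the recoupling matrix}

Let the boundary colours be $a,b,c,d$. Let $\alpha$ separate $a,b$ from $c,d$, and let $\alpha'$ separate $b,c$ from $a,d$ and meet $\alpha$ twice. Let $e_0,\dots,e_M$ be the basis attached to $\alpha$, ordered by colour. Let $e'$ be the vector of lowest or of highest colour $f$ in the basis attached to $\alpha'$. We set
$$p_j=\frac{|\langle e_j,e'\rangle|^2}{\langle e_j,e_j\rangle\langle e',e'\rangle},\qquad\text{so that}\qquad \sum_{j=0}^Mp_j=1 .$$

As $f$ is extreme, one of the admissibility inequalities is an equality. By symmetry it concerns the triple $(b,c,f)$. If $f=b-c$ we flip $a$ and $b$, if $f=c-b$ we flip $c$ and $d$, and if $f=2k-b-c$ we flip $b$ and $c$. These flips at most reverse the order of the $p_j$. Hence we may assume that $f=b+c$.

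\begin{lem}\label{weights}
Suppose that $f=b+c$. There are integers $x,y,z\ge0$ such that, with $w=x+y$,
\begin{equation}\label{xyz}
\{a-b,\ d-c\}=\{x+y,\ x-y\},\qquad \{a+b,\ c+d\}=\{w+2M,\ w+2M+2z\}.
\end{equation}
The centres of $\alpha$, of $\alpha'$ and of the third channel are $x+y+n$, $y+z+n$ and $x+z+n$. In terms of quantum binomial coefficients,
\begin{equation}\label{pj}
p_j=\frac{\qb{x+j}{j}\qb{y+M}{M-j}\qb{z+M}{j}\qb{w+z+2M+1}{M-j}}
{\qb{w+2j}{j}\qb{w+M+j+1}{M-j}\qb{y+z+2M}{M}} .
\end{equation}
All the integers in this formula are less than $r$.
\end{lem}

\begin{proof}
The triple $(a,d,b+c)$ is admissible. So $(a-b)+(d-c)\ge0$, which defines $x$ and $y$. Also $a+b+c+d\le2k$, so the colours of $\alpha$ run from $w$ to $\min(a+b,c+d)$. This gives \eqref{xyz} and the first centre. The other two follow from $b+c=y+z+2M$ and $\{a-c,d-b\}=\{x+z,x-z\}$.

Since $f=b+c$, the sum defining the tetrahedron coefficient \cite{mv} has a single term. Write $e=w+2j$ and $m!=[1]\cdots[m]$. We obtain the usual formula for a stretched $6j$-symbol:
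\begin{align*}
p_j={}&[e+1]\,\frac{b!\,c!}{f!}\cdot
\frac{(\frac{a+d+f}2+1)!\,(\frac{a+f-d}2)!\,(\frac{d+f-a}2)!}{(\frac{a+d-f}2)!}\\
&\times\frac{(\frac{a+e-b}2)!}{(\frac{a+b-e}2)!\,(\frac{b+e-a}2)!\,(\frac{a+b+e}2+1)!}\cdot
\frac{(\frac{d+e-c}2)!}{(\frac{c+d-e}2)!\,(\frac{c+e-d}2)!\,(\frac{c+d+e}2+1)!}.
\end{align*}
By \eqref{xyz}, the numbers $b$, $c$, $\frac{a+f-d}2$, $\frac{d+f-a}2$ are $M$, $M+y$, $M+z$, $M+y+z$ in some order. Moreover $\frac{a+d-f}2=x$ and $\frac{a+d+f}2=w+z+2M\le k$. Substituting gives \eqref{pj}.
\end{proof}

In particular no $p_j$ vanishes. The form is therefore definite if and only if all the $p_j$ are positive.

\subsection{Dimension two}\label{two}

Let $\mu_1,\dots,\mu_m$ be positive elements of $\frac1r\Z$ with sum 1. Writing $\{\cdot\}$ for the fractional part, we consider the condition
\begin{equation}\label{S}
\sum_{i=1}^m\{\ell\mu_i\}\in\{1,m-1\}\quad\text{for every $\ell$ prime to $r$.}\tag{S}
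\end{equation}
It says that the partial sums of the $\ell\mu_i$ are in cyclic order on $\R/\Z$, for one of the two orientations. This is the classical criterion for the hypergeometric integrals with exponents $\mu_i$ to be algebraic. For $m=4$ its solutions form Schwarz's list. For $m\ge5$ the only solutions, up to order, are $\frac16(1,1,1,1,2)$ and $\frac16(1,1,1,1,1,1)$ \cite{sasaki,cw}.

When $n=2$, formula \eqref{pj} reads
$$p_1=\frac{[x+1][z+1]}{[x+y+2][y+z+2]}.$$
This is a cross-ratio of four points of $\R/\pi\Z$, and it lies in $(0,1)$ exactly when they are in cyclic order. By Proposition \ref{crit}, $\Sigma$ is finite if and only if
$$\mu=\tfrac1r\,(x+1,\ y+1,\ z+1,\ r-x-y-z-3)$$
satisfies \eqref{S}. This is case 1 of the theorem. For $d=a+b+c-2$ we have $\mu=\frac1r(a,b,c,k-d)$.

\subsection{Norms of quantum binomial coefficients}

For $\xi\in\Q(A)^*$, let $\nu(\xi)$ be the mean of $\log|\xi|$ over the Galois conjugates of $\xi$. The function $\nu$ is additive on products and non-negative on algebraic integers. For $0<m<r$ we put $v(m)=\nu(1-\zeta^m)$. Let $Q$ be the order of $\zeta^m$. If $Q$ is not a prime power, then $v(m)=0$. If $Q$ is a power of the prime $p$, then
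$$v(m)=\frac{\log p}{Q(1-1/p)}\le\frac{\log Q}{Q-1}.$$
Thus $v(r/2)=\log2$, and every other value is at most $\frac12\log3<0.55$.

For an interval of integers $W=\{t+1,\dots,t+L\}$ contained in $[1,r-1]$, we write $\beta(W)=\qb{t+L}{L}$.

\begin{lem}\label{binom}
For each prime $p$, consider the smallest power of $p$ which is the order of some $\zeta^m$ with $m\in W$, if there is one. Let $Q_1<\dots<Q_N$ be these prime powers, and let $m_1,\dots,m_N$ be corresponding elements of $W$. Then
$$\nu(\beta(W))\le\sum_{i=1}^N v(m_i).$$
If $L\le n$ and $N\ge2$, then $Q_1Q_2>r/n$ and $Q_3\cdots Q_N<n$.
\end{lem}

\begin{proof}
Up to a power of $A$, $\beta(W)$ is a product of values $\Phi_d(\zeta)$ of cyclotomic polynomials. The exponent of $\Phi_d$ is $\lfloor\frac{t+L}d\rfloor-\lfloor\frac td\rfloor-\lfloor\frac Ld\rfloor$. It is 0 or 1, and it is 1 only if $d$ divides an element of $W$. For $d<r$, the number $\Phi_d(\zeta)$ is a unit unless $r/d$ is a prime power.

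Let $Q_i$ be a power of $p$. Every integer $d=r/p^j$ which divides an element of $W$ divides $m_i$. So the product of the corresponding factors divides $1-\zeta^{m_i}$. This proves the first claim.

The number $(m_1-m_2)/r$ is a non-zero multiple of $1/Q_1Q_2$, and $|m_1-m_2|<n$. Hence $Q_1Q_2>r/n$. The last claim follows because $Q_1\cdots Q_N$ divides $r$.
\end{proof}

\subsection{Dimension at least three}

\begin{prop}\label{sphere}
Let $\Sigma$ be a four-holed sphere with $n\ge3$. If $\Sigma$ is finite, then $n<5300$. For $r\ge10^6$, it is finite if and only if $r\equiv2\pmod4$ and its colours are equivalent to $(2,h,h,h)$ or to $(s,s,s,k-s)$.
\end{prop}

\begin{proof}
Suppose that $\Sigma$ is finite. By Proposition \ref{crit}, all conjugates of the $p_j$ are positive. Their sum is 1, so the inequality of arithmetic and geometric means gives $\frac1n\sum_j\nu(p_j)\le-\log n$. The numerator of \eqref{pj} is an algebraic integer. Therefore
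\begin{equation}\label{main}
\log n\le\nu(\beta(W'))+\frac1n\sum_{j=0}^M\Bigl(\nu(\beta(W_j^-))+\nu(\beta(W_j^+))\Bigr),
\end{equation}
where
$$W_j^-=\{w+1+j+i:\ 0\le i<j\},\qquad W_j^+=\{w+1+j+i:\ j<i\le M\},$$
and $W'=\{u',\dots,u'+n-2\}$, with $u'$ the centre of $\alpha'$. Recall that $e'$ can be either extreme vector, and note that $v(r-m)=v(m)$. For a given $\Sigma$ we thus have two such inequalities. In one of them $W'$ is the interval above, and in the other it is $\{u'-n+2,\dots,u'\}$.

\medskip
\emph{Bounding the dimension.} We apply Lemma \ref{binom} to each interval $W$ in \eqref{main}. The first four terms add up to at most
$$\log2+\tfrac12\log3+\tfrac14\log5+\tfrac16\log7<2 .$$
For $i\ge5$ we have $Q_i\ge11$, so the remaining terms add up to at most $\frac1{10}\log n$. By \eqref{main}, $\log n\le6+\frac3{10}\log n$, whence $n<5300$.

From now on $r\ge10^6$. Then $Q_2>\sqrt{r/n}>13$, so $Q_2\ge16$ and
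$$\nu(\beta(W))\le\log2+\tfrac1{15}\log16+\tfrac1{16}\log n .$$
Now \eqref{main} gives $n\le25$. It follows that $Q_2>200$. Since $Q_3<n$ is impossible, $N\le2$ for every interval. So $\nu(\beta(W))<0.72$, and \eqref{main} gives $n\le8$.

\medskip
\emph{Locating the centres.} Put $T=700$ if $n=3$ and $T=280$ otherwise, and let $\varepsilon=\log T/(T-1)$. Then $6\varepsilon<0.06$ in the first case and $6\varepsilon<0.125$ in the second. As $r/T^2>2n-4$, an interval of diameter $2n-4$ contains at most one integer $m$ such that $\zeta^m$ has order at most $T$. Call such an integer special. Since $N\le2$, we have $\nu(\beta(W))\le v(m)+2\varepsilon$ if $W$ contains a special integer $m$, and $\nu(\beta(W))\le2\varepsilon$ if it contains none.

The two choices for $W'$ meet only at $u'$, and their union has diameter $2n-4$. So one of them satisfies $\nu(\beta(W'))\le v(u')+2\varepsilon$. We use that one. The union of the $W_j^\pm$ also has diameter $2n-4$. A given integer belongs to $W_j^-\cup W_j^+$ for an even number of values of $j$, by the symmetry between $i$ and $j$. Hence \eqref{main} yields
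\begin{align*}
v(u')&\ge\log3-\tfrac23\log2-0.06>0.57&&\text{if } n=3,\\
v(u')&\ge\log n-\log2-0.125>0.56&&\text{if } n\ge4 .
\end{align*}
This forces $u'=r/2$. It also forces $n\le4$, because $\log5-2\log2>0.125$. Any of the three channels can play the role of $\alpha'$, so all three centres equal $r/2$. By Lemma \ref{weights}, $x=y=z=(r-2n)/4$.

\medskip
\emph{The two remaining cases.} Assume that $x=y=z=(r-2n)/4$. We use in \eqref{pj} the identities $[r-m]=[m]$ and $[r/2+t]=\pm\cos t\varphi/\sin\varphi$, where the sign does not depend on $t$. The factors of the numerator which involve $x$ multiply to $([x+1]\cdots[x+M])^2$. So $p_j$ has the sign of
$$\qb Mj\ \prod_{\substack{0\le i\le M\\ i\ne j}}\cos(i+j-M)\varphi\ \prod_{t=0}^{M-1}\cos t\varphi .$$

If $n=4$, then $4$ divides $r$ and $p_1$ has the sign of $[3]$. This is negative for $\ell=r/2-1$, so $\Sigma$ is not finite.

If $n=3$, then $r\equiv2\pmod4$ and the three products are positive for every $\ell$. So $\Sigma$ is totally definite, hence finite. Solving \eqref{xyz} gives the two colourings of the statement.
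\end{proof}

\section{Other surfaces}

We now prove the theorem, so $r\ge10^6$. The \emph{depth} of a colour $c$ is $\min(c,k-c)$. Given colours $c_1,\dots,c_m$ and a set $I$ of indices, put
$$d_I=\sum_{i\notin I}c_i+\sum_{i\in I}(k-c_i).$$
Let $D_0$ and $D_1$ be the minima of $d_I$ over the sets $I$ of even and of odd cardinality. We define the \emph{slack} of the colouring to be $(D_1-k)/2$. All these numbers are invariant under flips.

We use the fusion rules in the following standard form. A sphere has $V(\Sigma)\ne0$ if and only if its slack is a non-negative integer, and $\dim V(\Sigma)=1$ if the slack is 0. For a four-holed sphere with $V(\Sigma)\neq0$, the number $M=\dim V(\Sigma)-1$ is the minimum of the slack and the four depths.

\subsection{Spheres}

Up to equivalence, we may assume that $\Sigma$ has $m\ge4$ boundary components, all of positive depth, and that its slack is positive. The case $m=4$ was treated above.

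\begin{lem}\label{slackone}
If $m\ge5$ and the slack is 1, then $\Sigma$ is finite exactly in case 2 of the theorem.
\end{lem}

\begin{proof}
Put $\sigma_i=c_1+\dots+c_i$. After flips we have $c_m=\sigma_{m-1}-2$. For $2\le i\le m-2$, let $\gamma_i$ be a curve surrounding the first $i$ holes, these curves being disjoint. There is one admissible colouring for each $j$ with $2\le j\le m-1$. It gives $\gamma_i$ the colour $\sigma_i$ for $i<j$ and the colour $\sigma_i-2$ for $i\ge j$.

Two consecutive colourings differ inside a four-holed sphere with colours $(\sigma_{i-1},c_i,c_{i+1},\sigma_{i+1}-2)$. By Section \ref{two}, its form is definite if and only if the images of $0,\sigma_{i-1},\sigma_i,\sigma_{i+1}$ under multiplication by $\ell/r$ are in cyclic order on $\R/\Z$. This holds for all $i$ and all $\ell$ if and only if $\mu=\frac1r(c_1,\dots,c_{m-1},k-c_m)$ satisfies \eqref{S}.

If \eqref{S} holds, then $\Sigma$ is totally definite, hence finite. If it fails, one of these subsurfaces is not finite. We conclude with the list of solutions of \eqref{S}.
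\end{proof}

\begin{lem}\label{fuse}
Let $\lambda\in\{1,2\}$. Suppose that the slack is at least $\lambda$ and that three of the colours $c_3,\dots,c_m$ have depth at least $\lambda$. Then there is a colour $e$ of depth at least $\lambda$ such that $(c_1,c_2,e)$ is admissible and $(e,c_3,\dots,c_m)$ has slack at least $\lambda$.
\end{lem}

\begin{proof}
Let $D'_0,D'_1$ be the numbers attached to $c_3,\dots,c_m$. Each of them is at least the sum of the depths of these colours, hence at least $3\lambda$. Moreover $D'_0+D'_1-k$ is twice the sum of all the depths but the largest, hence at least $4\lambda$.

We look for an integer $e\equiv c_1+c_2\pmod 2$ in the three intervals
$$\bigl[\,|c_1-c_2|,\ \min(c_1+c_2,2k-c_1-c_2)\,\bigr],\qquad[k+2\lambda-D'_1,\ D'_0-2\lambda],\qquad[\lambda,\ k-\lambda].$$
The endpoints of the first two have the required parity. By the bounds above, the second is non-empty and meets the third. The first meets the second by the assumption on the slack. It meets the third because $c_1$ and $c_2$ have positive depth. Intervals which meet pairwise have a common point, and here it can be taken of the required parity.
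\end{proof}

\begin{prop}
If $m\ge5$ and the slack is at least 2, then $\Sigma$ is finite if and only if $r\equiv2\pmod4$ and its colours are equivalent to $(1,1,h,h,h)$.
\end{prop}

\begin{proof}
Consider first the colours $(1,1,h,h,h)$. Take a curve around the first two holes and a curve around the last two. Their admissible colourings are $(0,h)$, $(2,h-2)$, $(2,h)$ and $(2,h+2)$. The last three vectors have norms of the same sign by Proposition \ref{sphere}. The first and the third differ inside a sphere with colours $(1,1,h,h)$. Its exponents $\frac1r(1,1,h,h)$ satisfy \eqref{S}, because $\mu_1+\mu_3=\mu_2+\mu_4=\frac12$. So $\Sigma$ is totally definite, hence finite.

For the converse we argue by induction on $m$. We claim that at most two colours have depth 1. If $m=5$, three such colours would make the colouring equivalent to $(1,1,1,a,b)$ with $b>a$, whose slack is at most $(3+a-b)/2\le1$. If $m\ge6$, we place three such colours among $c_3,\dots,c_m$ and apply Lemma \ref{fuse} with $\lambda=1$. We get a finite sphere with $m-1\ge5$ holes, positive slack and three colours of depth 1. This contradicts Lemma \ref{slackone} or the induction hypothesis.

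We may therefore assume that $c_3,\dots,c_m$ have depth at least 2. Lemma \ref{fuse} with $\lambda=2$ gives a finite sphere $(e,c_3,\dots,c_m)$ whose slack and depths are all at least 2. By induction it has only four holes, so $m=5$. It is then one of the two spheres of Proposition \ref{sphere}.

At least one of the colours $e'=e\pm2$ is admissible with $c_1,c_2$, and the sphere $(e',c_3,c_4,c_5)$ is again finite. If $e'$ has positive depth, this sphere is equivalent to one of
$$(4,h,h,h),\qquad(2,h\pm2,h,h),\qquad(s+2,s,s,k-s),\qquad(s-2,s,s,k-s).$$
The first three have dimensions 5, 3 and 4, and are excluded by Proposition \ref{sphere}. The last has dimension 2, and its centres are $r/2\pm1$. The ratio of the two eigenvalues of a Dehn twist is $\zeta^u$, where $u$ is the centre. So the twists about $\alpha$ and $\alpha'$ have projective order $r/2>5$. In a finite subgroup of $\mathrm{PGL}_2(\mathbb{C})$, two such elements have the same eigenlines. This contradicts $p_0p_1\ne0$.

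Hence the only colours admissible with $c_1,c_2$ are $e$ and a colour $e'$ of depth 0. Up to flips, $c_1=c_2=1$ and $e=2$, and so $c_3=c_4=c_5=h$.
\end{proof}

\subsection{Positive genus}

Let $\gamma$ be a curve which cuts off a one-holed torus. If $\Sigma$ is finite, Propositions \ref{torus} and \ref{crit} show that each colour taken by $\gamma$ is either 0 or at least $k-2$. In genus at least two, $\gamma$ takes the colour 2, so $\Sigma$ is not finite.

Suppose that the genus is one. The closed torus is totally definite by Proposition \ref{torus}. If there is a boundary, the colours taken by $\gamma$ are the even colours $e$ with $k-D_1\le e\le D_0$. Finiteness therefore requires $D_0=0$ or $D_1\le2$. In the first case $\Sigma$ is equivalent to the closed torus. In the second its colours are equivalent to $(k)$, $(k-1)$, $(k-2)$ or $(1,k-1)$.

The colouring $(k)$ has dimension at most 1. The next two are totally definite by Proposition \ref{torus}. For $(1,k-1)$, colour $\gamma$ and a non-separating curve disjoint from it. The admissible colourings are $(k,h)$, $(k-2,h-1)$, $(k-2,h)$ and $(k-2,h+1)$. The last three vectors have norms of the same sign by Proposition \ref{torus}. The first and the third differ inside a sphere equivalent to $(1,1,h,h)$. So this surface is totally definite too. The parity conditions on $r$ express that the boundary colours have an even sum. The theorem is proved.

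\medskip
Two questions remain open.
\begin{itemize}
\item[-] What is the list for $r<10^6$? Our estimates are generous, and inequality \eqref{main} holds at every level. It reduces the case of four holes to a finite computation, which we have not carried out.
\item[-] For a simple Lie algebra of higher rank, is the dimension of a space of four-point conformal blocks with finite monodromy bounded independently of the level, once the level is large? The argument would need a substitute for formula \eqref{pj} in the presence of multiplicities.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{au} J. E. Andersen and K. Ueno, Construction of the Witten--Reshetikhin--Turaev TQFT from conformal field theory, \emph{Invent. Math.} 201 (2015).
\bibitem{bcl} A. Beliakova, Q. Chen and T. T. Q. L\^e, On the integrality of the Witten--Reshetikhin--Turaev 3-manifold invariants, \emph{Quantum Topol.} 5 (2014).
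\bibitem{bfm} P. Belkale, N. Fakhruddin and S. Mukhopadhyay, Motivic factorization of KZ local systems and deformations of representation and fusion rings, preprint (2023).
\bibitem{bh} F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, \emph{Invent. Math.} 95 (1989).
\bibitem{bhmv} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, Topological quantum field theories derived from the Kauffman bracket, \emph{Topology} 34 (1995).
\bibitem{cw} P. B. Cohen and J. Wolfart, Algebraic Appell--Lauricella functions, \emph{Analysis} 12 (1992).
\bibitem{dgs} R. Detcherry, P. Godfard and R. Santharoubane, On the density and surjectivity of SO(3)-Witten--Reshetikhin--Turaev quantum representations, arXiv:2607.09633.
\bibitem{funar} L. Funar, On the TQFT representations of the mapping class groups, \emph{Pacific J. Math.} 188 (1999).
\bibitem{godfard} P. Godfard, Hodge structures on conformal blocks, arXiv:2406.07459.
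\bibitem{jones} V. F. R. Jones, Braid groups, Hecke algebras and type $\mathrm{II}_1$ factors, in \emph{Geometric methods in operator algebras}, Longman, 1986.
\bibitem{ks} T. Koberda and R. Santharoubane, Irreducibility of quantum representations of mapping class groups with boundary, \emph{Quantum Topol.} 9 (2018).
\bibitem{korinman} J. Korinman, On the (in)finiteness of the image of Reshetikhin--Turaev representations, \emph{Arch. Math.} 111 (2018).
\bibitem{lw} M. Larsen and Z. Wang, Density of the SO(3) TQFT representation of mapping class groups, \emph{Comm. Math. Phys.} 260 (2005).
\bibitem{masbaum} G. Masbaum, An element of infinite order in TQFT-representations of mapping class groups, \emph{Contemp. Math.} 233 (1999).
\bibitem{mv} G. Masbaum and P. Vogel, 3-valent graphs and the Kauffman bracket, \emph{Pacific J. Math.} 164 (1994).
\bibitem{sasaki} T. Sasaki, On the finiteness of the monodromy group of the system of hypergeometric differential equations $(F_D)$, \emph{J. Fac. Sci. Univ. Tokyo} 24 (1977).
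\bibitem{schwarz} H. A. Schwarz, Ueber diejenigen F\"alle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt, \emph{J. Reine Angew. Math.} 75 (1873).
\bibitem{st} Ya. S. Stanev and I. T. Todorov, On the Schwarz problem for the $\widehat{su}_2$ Knizhnik--Zamolodchikov equation, \emph{Lett. Math. Phys.} 35 (1995).
\end{thebibliography}

\end{document}
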